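\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ls}{\mathcal L}
\newcommand{\bX}{\mathbf X}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}

\title{The best Sobolev embedding constant on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ls$ be the intrinsic sub-Laplacian of a noncompact connected Lie group. We compare the best constant $A_\tau$ in the critical inequality $\|f\|_q\le A_\tau\|(\tau+\Ls)^{\alpha/2}f\|_p$ with the best homogeneous constant $E$ of the stratified tangent group, and prove that $0\le A_\tau-E\le C/\tau$ uniformly in $p$ and $q$. Above a threshold for $\tau$ which does not depend on the exponents, $A_\tau=E$ if $\max(p',q)$ is large, and for all exponents if the sub-Riemannian structure admits a reflection. For the equivalent norm $\|(\sqrt\tau+\sqrt\Ls)^\alpha f\|_p$, the best constant above the threshold is exactly $E$ on every group and for all exponents.
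\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the exact value of the constant in the critical Sobolev embedding on a Lie group.

Let $1<p<q<\infty$ and $\alpha=d(1/p-1/q)$. On $\R^d$, scaling shows that the best constant in $\|f\|_q\le A\|(\tau+\Delta)^{\alpha/2}f\|_p$ is the same for all $\tau\geq0$. Lieb~\cite{Lieb} computed it when $q=p'$, $p=2$ or $q=2$.

Now let $G$ be a noncompact connected Lie group with a left Haar measure, let $\bX$ be a H\"ormander family of left-invariant vector fields, of local dimension $d$, and let $\Ls$ be its intrinsic sub-Laplacian. The associated Sobolev spaces were studied in~\cite{BPTV}. Denote by $A_\tau=A_\tau(p,q)$ and $\widetilde A_\tau=\widetilde A_\tau(p,q)$ the best constants in
\[
\|f\|_q\le A_\tau\|(\tau+\Ls)^{\alpha/2}f\|_p,\qquad
\|f\|_q\le \widetilde A_\tau\|(\sqrt\tau+\sqrt\Ls)^{\alpha}f\|_p .
\]
The norms on the right are equivalent, by the holomorphic functional calculus. Bruno, Peloso and Vallarino~\cite[Theorem 3.1]{BPV} proved that, for a certain shift $\tau_\delta\ge1$,
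\begin{equation}\label{BPV}
A_{\tau_\delta}(p,q)\le C(G,\bX)\,S(p,q),\qquad
S(p,q)=\min\Big(\frac{q^{1/p'}}{p-1},\frac{p'^{1/q}}{q'-1}\Big).
\end{equation}

We replace this bound by an identification of the constant. Let $E=E(p,q)$ be the best constant of the homogeneous inequality on the stratified group tangent to $(G,\bX)$. If $\bX$ is a basis of the Lie algebra, $E$ is the Euclidean constant. Our main result, Theorem~\ref{main}, states that
\[
E\le A_\tau\le E+C/\tau\quad(\tau\ge1),\qquad \widetilde A_\tau=E\quad(\tau\ge\tau_0),
\]
where $C$ and $\tau_0$ depend only on $G$ and $\bX$. It also gives $A_\tau=E$ for $\tau\ge\tau_0$ in two cases. The first is that $\max(p',q)$ is large, which is always so when $S(p,q)$ is large. The second is that $\bX$ is \emph{even}, meaning that an automorphism of the Lie algebra sends every $X\in\bX$ to $-X$. Examples are the Cartan sub-Laplacians of semisimple groups and all generating pairs on unimodular groups of dimension three. Finally $E$ is comparable to $S(p,q)$, so that~\eqref{BPV} has the correct order on every group. We do not know whether $A_\tau=E$ for large $\tau$ in the remaining cases.

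The closest earlier results concern fixed exponents. Hebey and Vaugon~\cite{HV} proved that the Euclidean constant is attained on Riemannian manifolds of bounded geometry when $p=2$ and $\alpha=1$. Carletti~\cite{Ca} and Zeitler~\cite{Ze} treated $p=2$ and integer orders on closed manifolds, and Tang and Zhang~\cite{TZ} considered compact CR manifolds. For fractional Gagliardo seminorms on closed manifolds, Tan, Yan and Yang~\cite{TYY} obtained the Euclidean constant up to $\varepsilon$. Hardy--Littlewood--Sobolev constants of compact manifolds are compared with the flat ones in~\cite{HZ,Han}. Here the order is arbitrary, so is the step, and nothing is assumed about the extremals of the tangent group.

Several ideas are borrowed. Lower bounds by contraction are standard, see e.g.~\cite{CMMP}. Embedding Cantor-like pieces of a sub-Riemannian space in its tangent group is an idea of Le Donne and Young~\cite{LY}, which we combine with random partitions of the kind used in~\cite{LN}. Our treatment of extremals draws on~\cite{Lieb,Lions} and on the usual point selection argument of blow-up analysis.

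Section~\ref{s2} contains the notation and the kernel estimates. In Section~\ref{s3} we state the main theorem and reduce it to two propositions. Section~\ref{s4} compares $G$ with its tangent group, and the two propositions are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Setting and preliminaries}\label{s2}

Let $e$ be the identity of $G$, $\g$ its Lie algebra and $d\lambda(x)=dx$ the left Haar measure. The fields in $\bX$ are linearly independent, and $\Ls=\sum_{X\in\bX}X^*X$. We write $d_C$ for the Carnot--Carath\'eodory distance, $|x|=d_C(x,e)$, and $B(x,r)$, $B_r=B(e,r)$ for the balls. Then $\lambda(B_r)\asymp r^d$ for $r\le1$, and $\lambda(B_r)$ grows at most exponentially. Throughout,
\[
1<p<q<\infty,\qquad \alpha=\frac dp-\frac dq,\qquad d-\alpha=\frac d{p'}+\frac dq,\qquad c_\alpha=\frac{\alpha}{d-\alpha}.
\]
Unless otherwise stated, the positive constants $C,c$, and those implied by $\asymp$, depend only on $G$, $\lambda$ and $\bX$.

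A \emph{kernel} is a function $k\ge0$ on $G$ with $k(z^{-1})=k(z)$. It defines the operator $f\mapsto\int k(z)f(\cdot\,z)\,dz$, whose $L^p\to L^q$ norm we denote by $\|k\|_{p,q}$. For $f,g\ge0$ we put
\[
\form{k;f,g}=\iint k(y^{-1}x)f(x)g(y)\,dx\,dy .
\]
Thus $\|k\|_{p,q}=\|k\|_{q',p'}$, and $\|k\|_{p,q}\le\|k\|_{d/(d-\alpha)}$ by Young's inequality. The kernel $P_t$ of $e^{-t\Ls}$ has integral at most $1$ and satisfies (see~\cite{VCS} and~\cite[Section 2]{BPV})
\begin{equation}\label{gauss}
P_t(z)\le C(1\wedge t)^{-d/2}e^{-c|z|^2/t}.
\end{equation}

If $(\psi_\zeta)$ is a partition of unity, that is, $\psi_\zeta\ge0$ and $\int\psi_\zeta\,d\zeta=1$ for some measure $d\zeta$, then
\begin{equation}\label{part}
\begin{gathered}
\int\|\psi_\zeta^{1/p}f\|_p\,\|\psi_\zeta^{1/p'}g\|_{q'}\,d\zeta\le\|f\|_p\|g\|_{q'},\\
\int\psi_\zeta(x)^{1/p}\psi_\zeta(y)^{1/p'}d\zeta\ge1-\int\big(\psi_\zeta(x)^{1/2}-\psi_\zeta(y)^{1/2}\big)^2d\zeta .
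\end{gathered}
\end{equation}
The first inequality follows from those of H\"older and Minkowski, since $q'\le p'$. For the second, note that $a/p+b/p'-a^{1/p}b^{1/p'}$ is nonnegative, and that its sum with the same expression for $p'$ is at most $(\sqrt a-\sqrt b)^2$.

\subsection*{The tangent group}
Extend $\bX$ to a basis $X_1,\dots,X_n$ of $\g$ in which $X_i$ is a commutator of length $w_i$ of elements of $\bX$, and the $X_i$ with $w_i\le j$ span all commutators of length at most $j$. Then $d=\sum w_i$. Let $s=\max w_i$ and $\delta_\epsilon X_i=\epsilon^{w_i}X_i$. The bracket $\delta_\epsilon^{-1}[\delta_\epsilon\cdot,\delta_\epsilon\cdot]$ is a polynomial in $\epsilon$. Its value at $\epsilon=0$ defines a stratified group $N=(\g,*)$, with sub-Laplacian $\Ls_0$ associated with $\bX$.

Fix a symmetric subadditive homogeneous norm $|\cdot|_0$ on $N$, smooth off the origin~\cite{HS}, and let $U_r=\{|z|_0<r\}$. Through the exponential map we identify $U=U_{\rho_0}$, for a small $\rho_0<1$, with a subset of $B_1$. There $|z|\asymp|z|_0$ by~\cite{NSW}, and $dz=J(z)\,d_0z$, where the Lebesgue measure $d_0z$ is normalized by $J(0)=1$. We define
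\[
E=E(p,q)=\|\Ls_0^{-\alpha/2}\|_{L^p(N,d_0z)\to L^q(N,d_0z)}.
\]

Put $m=2$ if $\bX$ is even, and $m=1$ otherwise. In the even case $\delta_{-1}$ is an automorphism of $\g$, so the polynomial above is even. Hence the product, the Haar density and the sub-Laplacian of $G$, once rescaled by $\delta_\epsilon$, are smooth in $\epsilon$ and differ from those of $N$ by $O(\epsilon^m)$ on bounded sets. Taking $\epsilon=R=|y|_0+|z|_0$, and noting that the differences below vanish when $z=0$, we get for $y,z\in U$
\begin{equation}\label{law}
|(yz-y*z)_i|\le C|z|_0R^{w_i-1+m},\qquad |J(y*z)-J(y)|\le C|z|_0R^{m-1},
\end{equation}
where the subscript denotes the $i$th coordinate. In particular
\begin{equation}\label{law2}
yz=y*z*W,\qquad |W|_0\le CR^{1+1/s}.
\end{equation}
The same rescaling shows that the bounds $|X_iF(z)|\le|z|^{-w_i}$ for all $i$, and $|\partial_iF(z)|\le|z|^{-w_i}$ for all $i$, are equivalent up to a constant. Since weights are subadditive under brackets, we also have
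\begin{equation}\label{Ad}
\operatorname{Ad}(z^{-1})X_i=X_i+\sum_lc_{il}(z)X_l,\qquad |c_{il}(z)|\le C|z|^{\max(1,w_l-w_i)}\quad(z\in U).
\end{equation}

The heat kernel $P_t^0=t^{-d/2}P^0_1\circ\delta_{1/\sqrt t}$ of $N$ is a positive Schwartz function~\cite{FS,VCS}. Thus $P^0_t(z)\asymp t^{-d/2}$ for $t\ge|z|_0^2$. Since $1/\Gamma(\alpha/2)\asymp\alpha$, the kernel $h=\Gamma(\alpha/2)^{-1}\int_0^\infty t^{\alpha/2-1}P^0_t\,dt$ of $\Ls_0^{-\alpha/2}$ satisfies
\begin{equation}\label{h}
h\asymp c_\alpha|z|_0^{\alpha-d},\qquad |\partial_ih|\le C|z|_0^{-w_i}h,\qquad \int_{U_r}h\,d_0z=(1+O(c_\alpha))\,r^\alpha .
\end{equation}
For the last formula, use that $\int_{U_1}P_t^0$ is $1+O(t)$ for $t\le1$ and $O(t^{-d/2})$ for $t\ge1$.

\begin{lemma}\label{heat}
For $z\in U$ and $t\le1$ we have $|P_t(z)-P^0_t(z)|\le Ct^{(m-d)/2}(1+|z|/\sqrt t)^{-d-3}$.
\end{lemma}

\begin{proof}
By rescaling, the coefficient in $\Ls-\Ls_0$ of a derivative of total weight $w\ge1$ is $O(|z|^{w-2+m})$. Let $\theta$ be a cutoff equal to $1$ on $U$. Then $F_t=(\partial_t+\Ls)(\theta P_t^0)$ is compactly supported and is bounded by $C_Lt^{(m-2-d)/2}(1+|z|/\sqrt t)^{-L}$ for every $L$. By Duhamel's formula, $\theta P^0_t-P_t=\int_0^te^{-(t-u)\Ls}F_u\,du$. The weight $V=(1+|\cdot|/\sqrt t)^{d+3}$ is submultiplicative, so $V$ times the integrand is bounded by
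\[
\min\big(\|VF_u\|_1\|VP_{t-u}\|_\infty,\ \|VF_u\|_\infty\|VP_{t-u}\|_1\big)\le Cu^{m/2-1}t^{-d/2}.
\]
Integrating in $u$ gives the result.
\end{proof}

\subsection*{Model kernels}
Let $\varrho\le|\cdot|$ be the distance from $e$ in the left-invariant Riemannian metric for which $X_1,\dots,X_n$ are orthonormal. Choose $D$ so that $\omega_0=e^{-D\varrho}$ is integrable, and let $T_0$ be the operator with kernel $\omega_0$. Let $\omega$ be the kernel of $T_0\big(\int_0^\infty(1+t)^{-3/2}e^{-t\Ls}dt\big)T_0$. It is bounded and integrable, $\omega\ge c\omega_0$, and both $\omega(xy)$ and $\omega(yx)$ are at most $e^{D\varrho(y)}\omega(x)$. By~\eqref{gauss}, $P_1\le C\omega_0$, and the semigroup property gives $\int_0^\infty t^{-3/2}P_t\,dt\le C\omega$ off $B_1$.

Fix a symmetric $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $e$. For $j=1,2$ let $\phi_j(t)=(1+t^j)^{-(\alpha+1)/j}$, and define
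\[
k_{j,r}=\chi\,h\,\phi_j(|\cdot|_0/r)+(1-\chi)c_\alpha r^{\alpha+1}\omega,\qquad
\Theta_{j,r}=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}\phi_j(\sqrt t/r)P_t\,dt .
\]
For $r\le1$ the kernel $k=k_{j,r}$ satisfies
\begin{equation}\label{model}
k\asymp\begin{cases}c_\alpha|z|^{\alpha-d}(1+|z|/r)^{-\alpha-1}&\text{on }B_1,\\ c_\alpha r^{\alpha+1}\omega&\text{off }B_1,\end{cases}
\qquad |X_ik|\le C(1\wedge|z|)^{-w_i}k\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{dom}
\begin{enumerate}
\item[(a)] $\Theta_{j,r}\le Ck_{j,r}$ for $r\le1$.
\item[(b)] There is $L=L(G,\bX)$ such that $\Theta_{m,r}\le k_{m,Lr}$ for $r\le c$.
\item[(c)] Let $0<\kappa<1$ and $L\ge1$, and let the constants depend on them too. If $r\le c$ and $|z|\le Lr$, then $\Theta_{2,r}\le h\,(1-c(|z|/r)^\kappa)$ when $d-\alpha\le\kappa$, and $\Theta_{2,r}\le h\,(1+C|z|^{\kappa/2})$ when $d-\alpha>\kappa$.
\end{enumerate}
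\end{lemma}

\begin{proof}
For $|z|\ge1$ or $t\ge1$ use $t^{\alpha/2-1}\phi_j(\sqrt t/r)\le r^{\alpha+1}t^{-3/2}$. In the remaining range use~\eqref{gauss} and $\phi_j(\sqrt t/r)\le C\phi_j(|z|/r)(1+|z|/\sqrt t)^{\alpha+1}$. This proves (a).

Let $z\in U$ and let $r$ be small. The range $t\ge1$ contributes $O(\alpha r)$ to $\Theta_{j,r}(z)$, which is less than half of its contribution to $h(z)$. Lemma~\ref{heat} then gives
\[
\Theta_{j,r}(z)-h(z)\le C\alpha|z|^{\alpha-d+m}+\frac1{\Gamma(\alpha/2)}\int_{|z|_0^2}^\infty t^{\alpha/2-1}P_t^0(z)\,\beta(t)\,dt,
\]
where $\beta(t)=(1+Ct^{m/2})\phi_j(\sqrt t/r)-1$ for $t\le1$, and $\beta(t)=-1/2$ for $t>1$.

If $j=m$, then $\beta(t)\le-c(1\wedge\sqrt t/r)^m$. For fixed $L_1$ and small $r$ we get $\Theta_{m,r}\le h\,(1-c(1\wedge|z|_0/r)^m)$ on $U_{L_1r}$, and this is at most $k_{m,Lr}$ if $L=CL_1$. Off $U_{L_1r}$ we have $k_{m,Lr}\ge cL_1k_{m,r}$. Thus (b) follows from (a) if $L_1$ is large.

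If $j=2$, then $\beta(t)\le C\sqrt t$ for $t\le r^2$ and $\beta(t)\le-c$ for $t>r^2$. When $d-\alpha>\kappa$, bound $\beta(t)$ by $Ct^{\kappa/4}$. When $d-\alpha\le\kappa$ and $|z|\le Lr$, we obtain
\[
\Theta_{2,r}-h\le C\alpha r^{\alpha-d+1}-c\,c_\alpha r^{\alpha-d}\le-c\,(|z|/r)^{d-\alpha}h .
\]
This proves (c).
\end{proof}

\section{The Sobolev embedding constant}\label{s3}

\begin{theorem}\label{main}
There are constants $C$, $b_0$ and $\tau_0$, depending only on $G$, $\lambda$ and $\bX$, such that the following hold for all $1<p<q<\infty$.
\begin{enumerate}
\item[(i)] $C^{-1}S(p,q)\le E(p,q)\le CS(p,q)$, and
\[
E(p,q)\le A_\tau(p,q)\le E(p,q)+C/\tau\qquad\text{for all }\tau\ge1 .
\]
\item[(ii)] If $\max(p',q)\ge b_0$, or if $\bX$ is even, then $A_\tau(p,q)=E(p,q)$ for all $\tau\ge\tau_0$.
\item[(iii)] In every case, $\widetilde A_\tau(p,q)=E(p,q)$ for all $\tau\ge\tau_0$.
\end{enumerate}
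\end{theorem}

The upper bounds rest on the following two results.

\begin{proposition}\label{large}
There is $b_0=b_0(G,\bX)$ such that $\|\Theta_{2,r}\|_{p,q}\le E$ whenever $\max(p',q)\ge b_0$ and $r\le c$.
\end{proposition}

\begin{proposition}\label{bounded}
For every $b\ge2$ there is $r_b>0$ such that $\|k_{m,r}\|_{p,q}\le E$ whenever $\max(p',q)\le b$ and $r\le r_b$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, assuming the propositions]
The kernels of $(\tau+\Ls)^{-\alpha/2}$ and $(\sqrt\tau+\sqrt\Ls)^{-\alpha}$ have the form
\begin{equation}\label{sub}
\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}F(\tau t)P_t\,dt,\qquad F(0+)=1 .
\end{equation}
In the first case $F(t)=e^{-t}\le\phi_2(c\sqrt t)$. In the second, subordination gives
\[
F(t)=\int_0^\infty y^\alpha e^{-y^2/4-y\sqrt t}\,dy\Big/\int_0^\infty y^\alpha e^{-y^2/4}\,dy .
\]
This is at most $1-c(1\wedge\sqrt t)$ and at most $Ct^{-(\alpha+1)/2}$, so that $F(t)\le\phi_1(c\sqrt t)$. Since $\phi_1\le\phi_2$, with $r=C\tau^{-1/2}$ we have
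\[
A_\tau\le\|\Theta_{2,r}\|_{p,q},\qquad \widetilde A_\tau\le\|\Theta_{1,r}\|_{p,q}\le\|\Theta_{2,r}\|_{p,q}.
\]
Lemma~\ref{lower} below shows that $cS\le E\le\min(A_\tau,\widetilde A_\tau)$, and then $E\le CS$ by~\eqref{BPV}. By Proposition~\ref{bounded} with $b=b_0$ and Lemma~\ref{dom}(b), there is $r_1>0$ such that $\|\Theta_{m,r_1}\|_{p,q}\le E$ for $\max(p',q)\le b_0$. As $\Theta_{j,r}$ increases with $r$, this and Proposition~\ref{large} prove (ii) and (iii).

It remains to show that $A_\tau\le E+C/\tau$. The Cauchy--Schwarz inequality gives $(1+t/r_1)^2\le(1+r^2/r_1^2)(1+t^2/r^2)$, whence $\Theta_{2,r}\le(1+C/\tau)\Theta_{1,r_1}$ for $\tau\ge1$. This settles the case $\max(p',q)\le b_0$, in which $E\le C$. Otherwise, by (ii), only $1\le\tau\le\tau_0$ is left. Then $A_\tau\le A_{\tau_0}+C$, by~\eqref{sub} and the bound $\|P_t\|_{p,q}\le C(1\wedge t)^{-\alpha/2}$.
\end{proof}

\begin{remark}
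A lower bound on $\tau$ is needed. On $\R\times\mathbb T$, functions of the first variable give $A_\tau\ge c_{p,q}\tau^{-\alpha/4}$. When $\bX$ is not even and $\max(p',q)<b_0$, the error $C/\tau$ comes from the first order term in~\eqref{law}. We have neither removed it nor shown that it occurs.
\end{remark}

\section{Comparison with the tangent group}\label{s4}

\begin{lemma}\label{lower}
We have $E\ge e^{-C\alpha}$, $E\ge cS(p,q)$, and $E\le\min(A_\tau,\widetilde A_\tau)$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Testing with $f=g=\one_{U_1}$ on $N$ gives $E\ge e^{-C\alpha}\int_{U_1}h\,(1-|z|_0)^d\,d_0z$. By~\eqref{h} the integral is at least $c$, and at least $1-C\alpha$ if $\alpha\le d/2$. This is the first claim.

For the second, assume by duality that $p'\le q$. If $q\le2p$ then $S\le6$. If $q\ge2p$ then $c_\alpha\ge(p'-1)/4$. Since $\Ls_0^{-\alpha/2}\one_{U_1}\ge c\,c_\alpha|z|_0^{\alpha-d}$ off $U_1$, its $L^{p'}$ norm is at least $c\,c_\alpha(q/p')^{1/p'}\ge cS$.

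Finally, test~\eqref{sub} with $\epsilon^{-d/p}f\circ\delta_{1/\epsilon}$ and $\epsilon^{-d/q'}g\circ\delta_{1/\epsilon}$, where $0\le f,g\in C_c(N)$. By Lemma~\ref{heat}, $\epsilon^dP_{\epsilon^2t}\circ\delta_\epsilon\to P_t^0$ locally uniformly as $\epsilon\to0$. The last claim follows from~\eqref{law} and Fatou's lemma.
\end{proof}

We shall use random partitions. Given $0<\rho\le1$, enumerate a maximal $\rho$-separated set $(c_i)$ and choose independent radii $\rho_i$, uniformly distributed in $[\rho,2\rho]$. Let $c_\rho(x)$ be the first $c_i$ with $d_C(x,c_i)<\rho_i$. The level sets of $c_\rho$ are called \emph{cells}. The function $\Delta_\rho(x)=\min_i|d_C(x,c_i)-\rho_i|$ is $1$-Lipschitz, and $c_\rho(x)=c_\rho(y)$ if $d_C(x,y)<\Delta_\rho(x)$. By local doubling,
\begin{equation}\label{prob}
\mathbb P(|\Delta_\rho(x)-a|\le t)\le Ct/\rho\qquad(0\le a\le\rho,\ t>0).
\end{equation}
In particular, two points at distance $t$ lie in different cells with probability at most $Ct/\rho$.

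\begin{proposition}\label{trans}
There are $\kappa\in(0,1/4)$ and $C$, independent of $p$ and $q$, such that $k_0=h\,(1-C|z|^\kappa)_+$ is supported in $\{\chi=1\}$ and satisfies $\|k_0\|_{p,q}\le E$.
\end{proposition}

\begin{proof}
Define $\eta$ by $(1+\eta)^3=1+1/s$, fix a small $r_0$, and let $r_{j+1}=r_j^{1+\eta}$. Take the random partitions at all the scales $r_j$, and write $c_j$, $\Delta_j$ for $c_{r_j}$, $\Delta_{r_j}$. Call $x$ \emph{$j$-good} if $\Delta_j(x)>4r_{j+1}$. This fails with probability at most $Cr_j^\eta$. Hence, almost surely, for almost every $x$ there is a least $j(x)\ge0$ such that $x$ is $j$-good for all $j\ge j(x)$. The level sets of $x\mapsto(j(x),c_{j(x)}(x))$ are called \emph{pieces}.

Let $t=d_C(x,y)\le r_0^2$, and let $l$ be the last index with $r_l\ge\sqrt t$. By~\eqref{prob}, outside an event of probability at most $C\sqrt t+Ct^{\eta/2}$ the following holds. For each $j\le l$ the points $x,y$ lie in the same cell, and both or neither are $j$-good; for each $j>l$ both are $j$-good. Then also $c_{l+1}(x)=c_{l+1}(y)$, because $r_{l+2}\ge t^{(1+\eta)^2/2}\ge t$. So $x$ and $y$ lie in the same piece with probability at least $1-Ct^{\eta/2}$.

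Fix a piece $\Pi$, on which $j(x)=j_0$, and an integer $M>j_0$. For $x\in\Pi$ define points of $N$ by
\[
\Psi_M(x)=c_M(x)^{-1}x,\qquad \Psi_j(x)=\big(c_j(x)^{-1}c_{j+1}(x)\big)*\Psi_{j+1}(x)\quad(j_0\le j<M),
\]
and let $\Psi=\Psi_{j_0}$. Since $r_j^{1+1/s}=r_{j+3}$, formula~\eqref{law2} and subadditivity give $\Psi_j(x)=(c_j(x)^{-1}x)*W$ with $|W|_0\le Cr_{j+3}$.

Let $x\ne y$ belong to $\Pi$. If $c_j(x)=c_j(y)$ for $j_0\le j\le M$, then $\Psi(x)\ne\Psi(y)$ and $d_C(x,y)\le4r_M$. Otherwise let $j+1$ be the first index after $j_0$ at which the centres differ. As $x$ is $(j+1)$-good, $t=d_C(x,y)>4r_{j+2}$. Using~\eqref{law2} again,
\[
\Psi(y)^{-1}*\Psi(x)=\Psi_j(y)^{-1}*\Psi_j(x)=W*(y^{-1}x)*W',\qquad |W|_0+|W'|_0\le Cr_{j+3}\le Ct^{1+\eta}.
\]
Thus $\Psi$ is injective if $r_0$ is small, and in the second case~\eqref{h} gives
\[
h(\Psi(y)^{-1}*\Psi(x))\ge(1-Ct^\eta)\,h(y^{-1}x).
\]
On each set where $c_{j_0},\dots,c_M$ are constant, $\Psi$ is a left translation of $G$ followed by one of $N$, so it multiplies the measure by $1+O(r_M)$. Transporting $f,g\ge0$ by $\Psi$ and letting $M\to\infty$, we obtain
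\[
\form{h\,(1-C|z|^\eta)_+;f\one_\Pi,g\one_\Pi}\le E\,\|f\one_\Pi\|_p\|g\one_\Pi\|_{q'} .
\]
Sum over the pieces, using $1/p+1/q'\ge1$, and take expectations. The result follows with $\kappa=\eta/2$.
\end{proof}

The next lemma controls interactions at long range by moving distant parts next to each other.

\begin{lemma}\label{gather}
Let $r\le c$, and let $k$ be a kernel with $k\ge a$ on $B_{5r}$. Then
\[
\big\|k\,(1-C|z|^2/r^2)_++c\,a\,r^d\,\omega\one_{\{|z|\ge3r\}}\big\|_{p,q}\le\|k\|_{p,q}.
\]
\end{lemma}

\begin{proof}
Let $\psi_\zeta(x)$ be the multiple of $(1-d_C(\zeta,x)/r)_+^2$ with integral $1$. Put $f_\zeta=\psi_\zeta^{1/p}f$ and $g_\zeta=\psi_\zeta^{1/p'}g$, and fix $w$ with $|w|=3r$. For $d_C(\zeta,\zeta')\ge2r$, let $\mathcal T$ be the left translation taking $\zeta'$ to $\zeta w$. Testing $k$ with $f_\zeta+\mathcal Tf_{\zeta'}$ and $g_\zeta+\mathcal Tg_{\zeta'}$ gives
\begin{multline*}
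\form{k;f_\zeta,g_\zeta}+\form{k;f_{\zeta'},g_{\zeta'}}+a\|f_\zeta\|_1\|g_{\zeta'}\|_1\\
\le\|k\|_{p,q}\|(\psi_\zeta+\psi_{\zeta'})^{1/p}f\|_p\|(\psi_\zeta+\psi_{\zeta'})^{1/p'}g\|_{q'}.
\end{multline*}
Integrate against $\frac12\tilde\omega(\zeta^{-1}\zeta')\,d\zeta\,d\zeta'$, where $\tilde\omega$ is the multiple of $\omega\one_{\{|z|\ge2r\}}$ with integral $1$. For this measure $(\psi_\zeta+\psi_{\zeta'})$ is a partition of unity. By~\eqref{part}, the right side contributes at most $\|k\|_{p,q}\|f\|_p\|g\|_{q'}$, and the first two terms at least $\form{k(1-C|z|^2/r^2)_+;f,g}$. In the third term we keep only $\zeta\in B(x,r/2)$ and $\zeta'\in B(y,r/2)$, and obtain at least $c\,a\,r^d\form{\omega\one_{\{|z|\ge3r\}};f,g}$.
\end{proof}

\begin{lemma}\label{ext}
Let $k$ be a positive integrable kernel with $\|k\|_{p,q}>E$. For large $T$, the kernel $\bar k=\min(k,T)$ has norm $A=\|\bar k\|_{p,q}>E$. If $K$ is the operator with kernel $\bar k/A$, there are bounded positive functions $f,g$ such that
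\[
\|f\|_p=\|g\|_{q'}=1,\qquad f=(Kg)^{p'-1},\qquad g=(Kf)^{q-1}.
\]
The probability measure $d\pi=A^{-1}\bar k(y^{-1}x)f(x)g(y)\,dx\,dy$ has marginals $\mu=f^p\lambda$ and $\nu=g^{q'}\lambda$. For $\Omega\subset G$ let $M(\Omega)=\max(\mu(\Omega),\nu(\Omega))$, and let $\Xi(\Omega)$ be the probability that exactly one of $x,y$ lies in $\Omega$. Then
\begin{equation}\label{cross}
\Xi(\Omega)\ge M(\Omega)\big(1-M(\Omega)^{\alpha/d}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is monotone convergence. Take $g_j\ge0$ with $\|g_j\|_{q'}=1$ and $\|Kg_j\|_{p'}\to1$, and put $f_j=(Kg_j)^{p'-1}$. Then $\|f_j\|_p\to1$ and $\|Kf_j\|_q\to1$. Since $Kg_j$ is bounded in $L^{q'}$ and $q'<p'$, after left translations $Kg_j(e)$ stays away from $0$. Along a subsequence $g_j$ converges weakly, so $f_j\to f\neq0$ and $Kf_j\to Kf$ pointwise. With $t=\|f\|_p^p$, the Brezis--Lieb lemma~\cite{BL} gives
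\[
1\le\|Kf\|_q^q+(1-t)^{q/p}\le t^{q/p}+(1-t)^{q/p}.
\]
Hence $t=1=\|Kf\|_q$. Put $g=(Kf)^{q-1}$. The other equation is the case of equality in H\"older's inequality. Finally, $\Xi(\Omega)\ge M(\Omega)-\pi(\Omega\times\Omega)$, and $\pi(\Omega\times\Omega)\le\mu(\Omega)^{1/p}\nu(\Omega)^{1/q'}\le M(\Omega)^{1+\alpha/d}$.
\end{proof}

In integrals against $\pi$ we write $z=y^{-1}x$.

\section{The case of large exponents}\label{s5}

\begin{proof}[Proof of Proposition~\ref{large}]
By duality assume $p'\le q$, so that $q\ge b_0$. Apply Lemma~\ref{gather} to $k_0$ with a fixed small radius, and average the resulting kernel with $k_0$. This gives a kernel $k_*$ with
\[
\|k_*\|_{p,q}\le E,\qquad k_*\ge h\,(1-C|z|^\kappa)\ \text{ near }e,\qquad k_*\ge c\,c_\alpha\omega\ \text{ on }G .
\]
Let $k=\max(\Theta_{2,r},k_{2,r})$. By Lemma~\ref{dom}(a), $k\asymp k_{2,r}$. Hence there is a fixed $L$ such that, for $R=Lr$ and small $r$, we have $U_r\subset B_R$ and $k\le k_*/2$ off $B_R$.

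If $d-\alpha\le\kappa$, Lemma~\ref{dom}(c) gives $\Theta_{2,r}\le k_*$ for small $r$, and we are done. So let $d-\alpha>\kappa$. Then $p'\le2d/\kappa$ and $c_\alpha\asymp\alpha$. By Lemma~\ref{dom}(c),
\begin{equation}\label{kk}
k\le(1+C|z|^{\kappa/2})\min(h,k_*)\ \text{ on }B_R,\qquad k\le k_*/2\ \text{ off }B_R .
\end{equation}
We prove that $\|k\|_{p,q}\le E$. The constants below do not depend on $b_0$.

\smallskip
\emph{Case 1: $q\ge2p$.} Here $\alpha\ge d(p'-1)/(2p')$, so that $\alpha^{p'-1}\ge c$. Moreover $\gamma=dp'/q\le\kappa/4$ if $b_0$ is large. Let $g\ge0$ be bounded with compact support, let $v$ be its image under the operator with kernel $k$, and put $f=v^{p'-1}$. We claim that for every $y$
\begin{equation}\label{morrey}
\int_{B_R}|z|^{\alpha-d+\kappa/2}f(yz)\,dz\le CR^{\alpha+\kappa/2}\inf_{B(y,2R)}f .
\end{equation}
We may take $y=e$. Split $v=v_1+v_2$ according to $g=g\one_{B_{4R}}+g\one_{B_{4R}^c}$, and let $I=\int_{B_{4R}}g$ and $v_*=\inf_{B_{2R}}v$. By~\eqref{model}, $v_2\le Cv_*$ on $B_{2R}$, and $v_*\ge c\alpha R^{\alpha-d}I$. For $\rho\le R$,
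\[
\rho^{-d}\int_{B_\rho}v_1^{p'-1}\le C(\rho^{\alpha-d}I)^{p'-1}.
\]
Indeed, if $p'\le2$ this follows from Jensen's inequality, since $k$ has integral at most $C\rho^\alpha$ on every ball of radius $\rho$. If $p'>2$ it follows from Minkowski's inequality, since $(d-\alpha)(p'-1)=\alpha+\gamma\le d-\kappa/2$. Summing over dyadic $\rho$, with $\gamma\le\kappa/4$, we find that $v_1$ contributes at most $CR^{\alpha+\kappa/2}(v_*/\alpha)^{p'-1}$ to the left side of~\eqref{morrey}. The claim follows.

Since $k_*-k\ge c\alpha R^{\alpha-d}$ on $B_{2R}\setminus B_R$, \eqref{kk} and~\eqref{morrey} give, for small $r$,
\[
\int(k-k_*)(z)f(yz)\,dz\le\alpha R^\alpha(CR^{\kappa/2}-c)\inf_{B(y,2R)}f\le0 .
\]
Therefore $\|v\|_{p'}^{p'}=\form{k;f,g}\le\form{k_*;f,g}\le E\|v\|_{p'}^{p'-1}\|g\|_{q'}$, as required.

\smallskip
\emph{Case 2: $q<2p$.} Now $p$ is large and $\alpha\le d/p$ is small. Suppose that $\|k\|_{p,q}>E$, and use Lemma~\ref{ext}. By~\eqref{law}, the set of $y\in U_r$ with $yz\in U_r$ has measure at least $(1-C|z|/r)\lambda(U_r)$. By~\eqref{h} and $k\ge k_{2,r}$, we may therefore take $T$ so large that $\bar k=k$ off $B_R$ and
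\begin{equation}\label{self}
\form{\bar k;\one_{U_r},\one_{U_r}}\ge(1-C\alpha)\lambda(U_r)^{1+\alpha/d}.
\end{equation}

We first show that
\begin{equation}\label{Aup}
A\le1+Cq\alpha\le C .
\end{equation}
Define $\rho$ by $\rho^{-d}=\sup\max(f^p,g^{q'})$. By~\eqref{h}, \eqref{model} and~\eqref{kk}, we have $\int_{B_\rho}\bar k\le(1+C\alpha)\rho^\alpha$ and $\int\bar k\le1+C\alpha$. If $\rho\le1$, the $L^{p'}$ and $L^q$ norms of $\bar k\one_{B_\rho^c}$ are at most $Cq\alpha\rho^{-d/q}$ and $C\alpha\rho^{-d/p'}$. Whatever the value of $\rho$, it follows that
\[
Ag^{q'-1}=AKf\le(1+Cq\alpha)\rho^{-d/q},\qquad Af^{p-1}=AKg\le(1+Cq\alpha)\rho^{-d/p'} .
\]
Taking suprema gives~\eqref{Aup}.

Let $\Sigma=\pi(|z|\ge R)$ and $W=\int(1\wedge|z|/R)^{\kappa/2}d\pi>0$. By~\eqref{kk},
\[
1>A^{-1}\form{k_*;f,g}\ge1+\Sigma-CR^{\kappa/2}W .
\]
To reach a contradiction for small $r$, it is thus enough to prove that $W\le C\Sigma$.

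Put $\Phi(t)=t\min(1,\alpha\log(e/t))$ for $0\le t\le1$. This function is increasing and subadditive, and $\Phi(\epsilon t)\le\epsilon\log(e/\epsilon)\Phi(t)$ for $\epsilon\le1$. Let $\rho$ run over the radii $2^{-j}R$, $j\ge0$. For each $\rho$ choose a partition into cells $Q$ at scale $\rho$ with $\sum_Q\Xi(Q)\le C\int(1\wedge|z|/\rho)\,d\pi$. Let $Z_\rho$ be the union of the cells with $M(Q)>2/3$, of which there are at most two. For all other cells, \eqref{cross} gives $\Phi(\mu(Q))\le C\,\Xi(Q)$. Let $(z_i)$ be a maximal $R$-separated set, and define
\[
M_i=\sum_\rho\frac\rho{2R}\,\mu\big(B(z_i,R)\setminus Z_\rho\big)\le1,\qquad \gamma_i=R^{-d/q}\int_{B(z_i,2R)}g .
\]
Each cell meets boundedly many of the balls $B(z_i,R)$, so
\begin{equation}\label{sumPhi}
\sum_i\Phi(M_i)\le C\sum_\rho(\rho/R)^{\kappa/2}\int(1\wedge|z|/\rho)\,d\pi\le CW .
\end{equation}

Up to a null set, a ball $B(y,\rho)$ is covered by $B(y,\rho)\setminus Z_\rho$ and the sets $Z_{2\rho'}\setminus Z_{\rho'}$ with $\rho'<\rho$. By H\"older's inequality,
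\[
\int_{B(z_i,R)\cap B(y,\rho)}f\le C\sum_{\rho'\le\rho}\rho'^{\,d/p'}(RM_i/\rho')^{1/p}\le C\rho^{d/p'}(RM_i/\rho)^{1/p}.
\]
Hence $\pi(\rho/2\le|z|<\rho)\le C\alpha(R/\rho)^{d/q+1/p}\sum_i\gamma_iM_i^{1/p}$. If $b_0$ is large, then $d/q+1/p\le\kappa/4$, and summing over $\rho$ gives
\begin{equation}\label{Wup}
W\le\Sigma+C\alpha\sum_i\gamma_iM_i^{1/p}.
\end{equation}

To estimate the last sum we add some mass to $f$ and $g$. Fix $w$ with $|w|=5R$, let $V_i=z_iwU_r$, and for $0\le M\le1$ put $t=M/\lambda(U_r)$. Consider
\[
\tilde f=(f^p+t\one_{V_i})^{1/p},\qquad \tilde g=(g^{q'}+t\one_{V_i})^{1/q'} .
\]
On $V_i\times V_i$ we have $\tilde f(x)\tilde g(y)\ge f(x)g(y)+t^{1+\alpha/d}$, by H\"older's inequality. On $V_i\times B(z_i,2R)$ we have $\tilde f(x)\tilde g(y)\ge t^{1/p}g(y)$ and $\bar k\ge c\alpha R^{\alpha-d}$. With~\eqref{self}, this yields
\[
A(1+M)^{1+\alpha/d}\ge\form{\bar k;\tilde f,\tilde g}\ge A+(1-C\alpha)M^{1+\alpha/d}+c\alpha\gamma_iM^{1/p}-A\,\pi(V_i\times B(z_i,2R)).
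\]
By~\eqref{Aup}, we conclude that $\alpha\gamma_iM^{1/p}\le C\pi(V_i\times B(z_i,2R))+Cq\,\Phi(M)$. Take $M=2^{-p}M_i$ and sum over $i$. The sets $V_i\times B(z_i,2R)$ have bounded overlap and lie in $\{|z|\ge R\}$. So~\eqref{sumPhi} and~\eqref{Wup} give $W\le C\Sigma+Cp^22^{-p}W$. If $b_0$ is large, then $W\le C\Sigma$, and the proof is complete.
\end{proof}

\section{The case of bounded exponents}\label{s6}

In this section the constants may depend on $b$, but not on $p$, $q$, $r$ or $T$. The exponents $p,p',q,q'$ all lie in $[b',b]$, so that $d-\alpha\ge c$ and $c_\alpha\asymp\alpha$. Let $k=k_{m,r}$ and suppose that $\|k\|_{p,q}>E$. Apply Lemma~\ref{ext}, with $T$ so large that $\bar k=k$ off $B_r$ and $\bar k\ge c\alpha r^{\alpha-d}$ on $B_{5r}$. By Lemma~\ref{lower}, $A\ge e^{-C\alpha}$. We put $u=Kf$, $v=Kg$, $\sigma=\mu+\nu$ and $\ell(x)=1\wedge|x|$.

We first show that the extremals concentrate at no more than one point, and that they are regular away from it.

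\begin{lemma}\label{one}
For every $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that, after a left translation of $f$ and $g$, we have $\sigma(B(x,c_\varepsilon\ell(x)))\le\varepsilon$ for all $x$.
\end{lemma}

\begin{proof}
For any choice of the origin,
\begin{equation}\label{logs}
\int_0^1\Xi(B_t)\,\frac{dt}t=\int\Big|\log\frac{\ell(x)}{\ell(y)}\Big|\,d\pi\le C\alpha .
\end{equation}
To prove the inequality, let $\Omega_i=\{2^{-i-1}<\ell\le2^{-i}\}$ for $i\ge0$, and consider $x\in\Omega_i$, $y\in\Omega_j$. If $|i-j|\le1$, the logarithm is at most $C(1\wedge2^j|z|)$, and $|z|\le2^{2-j}$ unless $j\le1$. By Young's inequality, this part of the integral is at most $C\alpha\|f\one_{\Omega_i}\|_p\|g\one_{\Omega_j}\|_{q'}$. If $i\ge j+2$, then $|z|\ge2^{-j-2}$. Since
\[
\|f\one_{\Omega_i}\|_1\le C2^{-id/p'}\|f\one_{\Omega_i}\|_p,\qquad \|k\one_{\{|z|\ge2^{-j-2}\}}\|_q\le C\alpha2^{jd/p'},
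\]
we get the same bound with the extra factor $(i-j)2^{-(i-j)d/p'}$. The case $j\ge i+2$ is symmetric. Summing over $i$ and $j$, with $q'\le p'$, proves~\eqref{logs}.

As $f$ and $g$ are bounded, we can choose the origin and $\rho>0$ so that $\sigma(B_\rho)\ge\varepsilon$, while all balls of radius $\rho/2$ have mass less than $\varepsilon$. Let $\Lambda$ be large, depending on $\varepsilon$. If $\Lambda\rho>1$, the lemma holds with $c_\varepsilon=1/(4\Lambda)$. Otherwise~\eqref{logs} gives $t\in[\rho,\Lambda\rho]$ with $\Xi(B_t)\le C\alpha/\log\Lambda$. Here $M=M(B_t)\ge\varepsilon/2$, and~\eqref{cross} implies $\alpha M(1-M)\le d\,\Xi(B_t)$. Hence
\[
\sigma(B_{\Lambda\rho}^c)\le2(1-M)+\Xi(B_t)\le\frac C{\varepsilon\log\Lambda}\le\varepsilon .
\]
The ball $B(x,\ell(x)/(4\Lambda))$ has radius at most $\rho/2$ if $|x|\le2\Lambda\rho$, and is disjoint from $B_{\Lambda\rho}$ otherwise. The lemma follows.
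\end{proof}

\begin{lemma}\label{grad}
After a left translation, $|X_i\log f|\le C\ell^{-w_i}$ for $i=1,\dots,n$.
\end{lemma}

\begin{proof}
Choose the origin as in Lemma~\ref{one}, for an $\varepsilon$ to be fixed below. Since $|X_i\bar k|/\bar k$ is bounded, $u$ and $v$ are $C^1$ and there is a least $P<\infty$ such that
\[
|X_i\log u|,\ |X_i\log v|\le(P/\ell)^{w_i}\qquad\text{for all }i .
\]
It suffices to show that $P\le C$, so we assume that $P$ is large. Let
\[
\vartheta=(p'-1)(q-1)=1+p'q\alpha/d,\qquad \eta=1/(2b^2),
\]
so that $\vartheta\eta\le1/2$. Fix $x\ne e$ and $i$, and put $\rho=\ell(x)/P$. Let $Y$ be the right-invariant vector field which equals $\rho^{w_i}X_i$ at $x$. It commutes with the operator of any kernel, and at $xz$ it equals $\rho^{w_i}\operatorname{Ad}(z^{-1})X_i$.

Given $L\ge1$, split $\bar k=k_1+k_2$ with $k_2=\min(\bar k,\inf_{B_{L\rho}}\bar k)$, and split $K=K_1+K_2$ accordingly. By~\eqref{model}, $k_1$ is supported in $B_{C_1L\rho}$ and $|X_lk_2|\le C(L\rho)^{-w_l}k_2$, with $C_1$ and $C$ independent of $L$. By~\eqref{Ad} it follows that $|YK_2\varphi|\le(C/L)K_2\varphi$ on $B(x,C_1L\rho)$, for $\varphi=f,g$. Fix $L$ so that $C/L\le\eta\min(1,p'-1,q-1)$. From now on the constants may depend on $L$.

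Let $|z|\le2C_1L\rho$, which is less than $\ell(x)/2$ for large $P$. Then $\ell(x)/\ell(xz)\le1+|z|/\rho$. By~\eqref{Ad} and the definition of $P$,
\[
|Y\log u|(xz),\ |Y\log v|(xz)\le1+C|z|/\rho .
\]
For $\varphi=f,g,u,v$ we also have $\varphi(xz)\asymp\varphi(x)$ and $|\varphi(xz)/\varphi(x)-1|\le C|z|/\rho$. Put
\[
a=A^{-1}\!\int k_1,\qquad a_1=(A\rho)^{-1}\!\int k_1|z|\,dz,\qquad F=\frac{f(x)}{u(x)},\qquad H=\frac{g(x)}{v(x)} .
\]
By~\eqref{h}, $a\le(1+C\alpha)\rho^\alpha$ and $a_1\le C\alpha\rho^\alpha$. The numbers $\xi=K_1f(x)/u(x)$ and $\xi'=K_1g(x)/v(x)$ lie in $[0,1]$, and
\begin{equation}\label{xi}
c\,aF\le\xi\le(1+C\alpha)\rho^\alpha F,\qquad c\,aH\le\xi'\le(1+C\alpha)\rho^\alpha H .
\end{equation}

We have $Yu=(p'-1)K_1(fY\log v)+YK_2f$. Hence, for $|z|\le C_1L\rho$,
\[
|Y\log u|(xz)\le(p'-1)\big[\eta+(1-\eta)\xi\big]+CF(a_1+a|z|/\rho).
\]
Inserting this in $Yv=(q-1)K_1(gY\log u)+YK_2g$ gives
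\begin{equation}\label{two}
|Y\log v|(x)\le\vartheta\big[\eta+(1-\eta)\xi\xi'\big]+CFHa\,a_1 .
\end{equation}

If $P\ge1/c_\varepsilon$, Lemma~\ref{one} gives $\rho^d(f^p+g^{q'})(x)\le C\varepsilon$. If $f^p\le g^{q'}$ at $x$, then $F\le f(x)^{p\alpha/d}$, and otherwise $H\le g(x)^{q'\alpha/d}$. So $\rho^\alpha\min(F,H)\le(C\varepsilon)^{\alpha/d}$. By~\eqref{xi},
\[
\xi\xi'\le(1+C\alpha)(C\varepsilon)^{\alpha/d},\qquad FHa\,a_1\le Ca_1\min(F,H)\le C\alpha(C\varepsilon)^{\alpha/d}.
\]
Thus the right side of~\eqref{two} is at most $\vartheta\eta+(1-\vartheta\eta)(C_2\varepsilon)^{\alpha/d}$, where we used $\vartheta(1-\eta)\le(1+C\alpha)(1-\vartheta\eta)$. The constant $C_2$ does not depend on $\varepsilon$, and we now fix $\varepsilon<1/C_2$.

We have bounded $\rho^{w_i}|X_i\log v|(x)$ by a number smaller than $1$ and independent of $x$ and $i$. By symmetry the same holds for $u$. This contradicts the minimality of $P$.
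\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Choose the origin as in Lemma~\ref{grad}, and let
\[
\Sigma=\form{k\,(1\wedge|z|/r)^m;f,g}<\infty .
\]
By Lemma~\ref{grad}, $f(yz)\asymp f(y)$ for $|z|\le\ell(y)/2$. With $\bar\ell=\ell\wedge r$, this gives
\begin{equation}\label{gain}
\Sigma\ge c\alpha\int\bar\ell^{\,\alpha}(\bar\ell/r)^mfg .
\end{equation}
Since $\form{\bar k;f,g}=A$, Lemma~\ref{gather} applied to $\bar k$ yields $\alpha r^\alpha\form{\omega\one_{\{|z|\ge3r\}};f,g}\le C\Sigma$. By~\eqref{model}, for every fixed $\rho>0$ and small $r$ we deduce
\begin{equation}\label{far}
\form{k\one_{\{|z|\ge\rho\}};f,g}\le C_\rho\,r\,\Sigma,\qquad\text{and hence}\qquad\form{k\,(1\wedge|z|)^m;f,g}=o(1)\Sigma .
\end{equation}
Here and below, $o(1)$ tends to $0$ as $r\to0$, uniformly in $p$, $q$ and $T$.

Define $k'=k\,(2-\phi_m(|z|_0/r))$ on $\{\chi=1\}$, and $k'=2k$ elsewhere. Then $k'\le h$ on $\{\chi=1\}$, and
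\begin{equation}\label{kprime}
\form{k';f,g}\ge A+c\Sigma .
\end{equation}
Let $t>0$ be small, and let $\psi_1+\psi_2=1$ be a partition of unity with $\psi_1=1$ on $U_{t/2}$ and $\psi_1=0$ off $U_t$. We obtain it by dilating a fixed one for which $\psi_1^{1/b}$ and $\psi_2^{1/b}$ are $C^1$. Put $f_l=\psi_l^{1/p}f$ and $g_l=\psi_l^{1/p'}g$. For fixed $t$, \eqref{part} and~\eqref{far} give
\begin{equation}\label{split}
\form{k';f,g}\le\form{k';f_1,g_1}+\form{k';f_2,g_2}+o(1)\Sigma .
\end{equation}

\emph{The outer term.} We have $k'\le k_0+Ck\,(1\wedge|z|)^\kappa$, and $\ell\ge c_1t$ on the support of $g_2$. The part $|z|\le c_1t/2$ of the error is at most $C\alpha r^{\alpha+\kappa}\int_{\{\ell\ge c_1t\}}fg\le Cr^\kappa\Sigma$, by~\eqref{gain}. The rest is controlled by~\eqref{far}. Proposition~\ref{trans} therefore gives
\begin{equation}\label{outer}
\form{k';f_2,g_2}\le E\|f_2\|_p\|g_2\|_{q'}+o(1)\Sigma .
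\end{equation}

\emph{The inner term.} For $y\in U_t$ we compare
\[
I(y)=\int k'(y^{-1}x)f_1(x)J(x)\,d_0x,\qquad I_0(y)=\int k'(y^{-1}*x)f_1(x)\frac{J(x)^{1/p}}{J(y)^{1/q}}\,d_0x .
\]
Since $k'\le h$ here, the definition of $E$ gives $\int I_0g_1\,d\lambda\le E\|f_1\|_p\|g_1\|_{q'}$. Write $k'=k^{\mathrm s}+k^{\mathrm l}$, where $k^{\mathrm s}(z)=k'(z)\theta(|z|_0/|y|_0)$ and $\theta$ is a smooth cutoff, equal to $1$ near $0$, with small support.

The contributions of $k^{\mathrm s}$ to $I$ and $I_0$ are
\[
\int k^{\mathrm s}(z)f_1(yz)J(z)\,d_0z,\qquad \int k^{\mathrm s}(z)f_1(y*z)\frac{J(y*z)^{1/p}}{J(y)^{1/q}}\,d_0z .
\]
The points $y$, $yz$ and $y*z$ lie in a coordinate box on which $|\cdot|\asymp|y|$. On this box $f\asymp f(y)$ and $|\partial_if_1|\le C|y|^{-w_i}f(y)$, by Lemma~\ref{grad}. By~\eqref{law},
\[
|f_1(yz)-f_1(y*z)|\le Cf(y)|z||y|^{m-1},\qquad \Big|J(z)-\frac{J(y*z)^{1/p}}{J(y)^{1/q}}\Big|\le C|z||y|^{m-1}+C\alpha|y|^m .
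\]
By~\eqref{model}, $\int k^{\mathrm s}\le C\bar\ell(y)^\alpha$ and $\int k^{\mathrm s}|z|\le C\alpha|y|\bar\ell(y)^\alpha$. So the two contributions differ by at most $C\alpha\,(f\ell^m\bar\ell^{\,\alpha})(y)$. Since $\ell=\max(\ell,r)\,\bar\ell/r$, \eqref{gain} shows that the integral of this against $g_1$ is at most $Ct^m\Sigma$, provided $r\le t$.

For $k^{\mathrm l}$ we compare the integrands at the same point $x$. Let $z=y^{-1}x$, $z'=y^{-1}*x$ and $R=|x|_0+|y|_0$. By~\eqref{law}, $|(z-z')_i|\le CR^{w_i+m}$. If $k^{\mathrm l}(z)$ or $k^{\mathrm l}(z')$ is nonzero and $t$ is small, then $|\cdot|_0\asymp R$ on the segment from $z$ to $z'$. Hence $|k^{\mathrm l}(z)-k^{\mathrm l}(z')|\le CR^mk(z)$, by~\eqref{h}. The Jacobian factors are $1+O(R^m)$. The resulting error is at most $C\form{k\,(1\wedge|z|)^m;f,g}=o(1)\Sigma$. Altogether,
\begin{equation}\label{inner}
\form{k';f_1,g_1}\le E\|f_1\|_p\|g_1\|_{q'}+(Ct^m+o(1))\Sigma .
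\end{equation}

Combining \eqref{kprime}--\eqref{inner} with~\eqref{part}, we arrive at
\[
A+c\Sigma\le E+(Ct^m+o(1))\Sigma .
\]
Choosing first $t$ and then $r$ small, we get $A\le E$. This contradiction completes the proof.
\end{proof}

\end{document}
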